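# All-Order Renormalization of Quark Green Functions in a Variational Vacuum of Hamiltonian Quantum Chromodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark sector of Quantum Chromodynamics in Coulomb gauge is studied with a wave functional in which the gluons dress the Dirac sea in order of increasing momentum. Its quark propagator obeys an exact linear equation. All its equal-time Green functions of quark and gluon fields are shown to be multiplicatively renormalizable, without a loop expansion, for any number of colours and any quark mass. The equations used so far in the variational approach lose this property beyond one loop.

## I. Introduction

A trial vacuum for Quantum Chromodynamics (QCD) has two tasks. At low momenta it must accommodate confinement and a dynamical quark mass. At high momenta it must contain enough perturbative structure for the cut-off to be removed. In Coulomb gauge a Gaussian gluon wave functional yields a confining colour Coulomb potential [1], and with such a potential a BCS state of the quarks breaks chiral symmetry [2]. The second task becomes difficult once the quarks are coupled to the transverse gluons.

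This coupling was introduced in Ref. [3] through a pair amplitude linear in the gauge field. A second Dirac structure makes the chiral gap equation ultraviolet (UV) finite [4,5]. Using the canonical recursive Dyson–Schwinger equations (CRDSEs) [6], Campagnari and Reinhardt [7] showed that the same structure renders the chiral quark propagator multiplicatively renormalizable at one loop. They later solved the CRDSE numerically, with a bare quark-gluon vertex and a subtraction in an auxiliary dressing function [8]. To our knowledge multiplicative renormalizability has not been established in this approach beyond one loop.

In the present paper we show that the equations of Refs. [7,8] lose this property at two loops, and we construct a wave functional which has it exactly. The new state reproduces the known two-loop energy, but its propagator equation needs no truncation. We prove that a single constant $Z_2$ renormalizes its equal-time Green functions with any number of quark and gluon fields. For three colours this holds for every constant coupling $\alpha_s<3\pi/2$, and it also holds for an asymptotically free coupling. In addition we extend the gap equation to massive quarks, where it yields the universal one-loop mass renormalization. As in Ref. [7], the kernels are determined from the two-loop energy. The all-order statements concern the resulting trial state, not the exact QCD vacuum.

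Several ingredients are known from other contexts. Unitary dressings of Gaussian states are developed in Ref. [9], and Slater determinants rotated by a function of the gauge field have been used on the lattice [10]. Ordering in scale underlies continuous entanglement renormalization [11]. Lindblad equations [12] govern continuous matrix product states [13] and the renormalization of density matrices [14]. The momentum shells of a Gaussian field have been treated as a Brownian motion in constructive field theory [15], and random walks of unitary matrices describe small-$x$ evolution [16].

In Sec. II we recall the variational approach and examine the linear ansatz beyond one loop. In Sec. III we define the scale-ordered wave functional, whose kernels are determined in Sec. IV. Its renormalizability is proved in Sec. V, and Sec. VI treats the mass function and the chiral condensate. The Dirac algebra and some estimates are collected in the Appendices.

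## II. The Quark Sector in Coulomb Gauge

### A. Hamiltonian and Trial States

We start from the Hamiltonian [17]

$$
H=H_{\rm YM}+\int d^3x\,\psi^\dagger\bigl[-i\boldsymbol\alpha\cdot\nabla+\beta m-g\,\boldsymbol\alpha\cdot\mathbf A^at^a\bigr]\psi+H_{\rm C}. \tag{1}
$$

As in Ref. [7], the kernel of the Coulomb term $H_{\rm C}$ is replaced by $V_{\rm C}(k)=8\pi\sigma_{\rm C}/k^4+g^2/k^2$. We write $p=|\mathbf p|$, $\int_q=\int d^3q/(2\pi)^3$ and $C_F=(N_c^2-1)/2N_c$. The gluon momentum is $\mathbf k=\mathbf p-\mathbf q$.

Following Refs. [4,5] we consider states

$$
|\Psi[A]\rangle\propto J_A^{-1/2}\exp\Bigl(-\tfrac12\int A\,\Omega\,A\Bigr)\,|\chi[A]\rangle , \tag{2}
$$

where $J_A$ is the Faddeev–Popov determinant and $|\chi[A]\rangle$ is a normalized Slater determinant. The gauge field is then Gaussian, with propagator $\delta^{ab}t_{ij}/2\Omega(k)$ and $t_{ij}=\delta_{ij}-\hat k_i\hat k_j$. We denote its average by $\mathbb E$. The standard choice for the gluon energy is Gribov's formula $\Omega=(k^2+M_G^4/k^2)^{1/2}$ [18].

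The Slater determinant is described by the one-particle operator

$$
\mathcal S[A]=\tfrac12\langle\chi[A]|[\psi,\psi^\dagger]|\chi[A]\rangle,\qquad (2\mathcal S)^2=1 .
$$

By Wick's theorem, the Green function of $N$ antisymmetrized pairs of quark fields and any number of gauge fields is

$$
G=\mathbb E\Bigl[\det_{1\le i,j\le N}\langle f_i|\mathcal S[A]|f'_j\rangle\;A(a_1)A(a_2)\cdots\Bigr]. \tag{3}
$$

All test functions $f_i,f_j',a_i$ are square integrable with bounded support in momentum space. In infinite volume we identify the state with these correlation functions. The quark propagator $S=\mathbb E\,\mathcal S$ and its mass function are

$$
S(\mathbf p)=f_\alpha(p)\,\boldsymbol\alpha\cdot\hat{\mathbf p}+f_\beta(p)\,\beta,\qquad \mathcal M_p=p\,f_\beta/f_\alpha . \tag{4}
$$

The Pauli principle requires $f_\alpha^2+f_\beta^2\le1/4$.

### B. The Linear Ansatz beyond One Loop

The pair amplitude of Refs. [4,5,7,8] is $\beta s+g(V+\beta W)\boldsymbol\alpha\cdot\mathbf A$. For $m=0$ one defines $A_p$ and $B_p$ by $f_\alpha+\frac12=A_p/(A_p^2+B_p^2)$ and $f_\beta=B_p/(A_p^2+B_p^2)$. With $x=(\hat{\mathbf p}\cdot\hat{\mathbf k})(\hat{\mathbf q}\cdot\hat{\mathbf k})$ the bare-vertex CRDSE reads [7]

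$$
\begin{aligned}
A_p&=1+\frac{g^2C_F}{2}\int_q\frac{f_\alpha(q)+\frac12}{\Omega}\bigl[(1+x)V^2+(1-x)W^2\bigr],\\
B_p&=s_p+\frac{g^2C_F}{2}\int_q\frac{f_\beta(q)}{\Omega}\bigl[(1+x)V^2-(1-x)W^2\bigr].
\end{aligned} \tag{5}
$$

In terms of $b_p=B_p/A_p$ the kernels are

$$
V=-\frac{1+b_pb_q}{d_+},\qquad W=-\frac{b_p+b_q}{d_-},\qquad
d_\pm=\Omega+\Bigl[\frac{p}{A_p}\frac{1-b_p^2\pm2b_pb_q}{1+b_p^2}+(p\leftrightarrow q)\Bigr]. \tag{6}
$$

The calculations of Refs. [7,8] use their leading-order form, in which $A_p\to1$ and $b_p\to s_p$.

Take these leading-order kernels, with $s_p=O(1/p)$ independent of the cut-off $\Lambda$, and put $\gamma=C_Fg^2/8\pi^2$. At one loop $B_p$ is finite, while $A_p-1=\frac\gamma2(1+s_p^2)\ln\Lambda+\text{finite}$ [7]. At order $g^4$ the function $B_p$ contains only a single logarithm, since the one-loop $A_q$ is inserted into a convergent integral. Therefore

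$$
\frac{p}{\mathcal M_p}=\frac{1-B_p^2-(A_p-1)^2}{2B_p}\quad\text{contains the term}\quad-\frac{\gamma^2(1+s_p^2)^2}{8s_p}\ln^2\Lambda . \tag{7}
$$

No rescaling of $S$ can remove a divergence of $\mathcal M_p$. The subtraction used in Ref. [8] changes the ratio (7), so it is not a rescaling.

Solving Eq. (5) exactly does not help. Suppose that solutions obeying the Pauli bound converge pointwise, as $\Lambda\to\infty$, to a propagator with $f_\alpha,f_\beta\ge0$. The integrand for $A_p$ is non-negative. At large $q$ its limit is at least a positive constant times $(1+x)/q^3$, which is not integrable. Fatou's lemma gives $A_p\to\infty$ and hence $f_\alpha\to-\frac12$, a contradiction.

In particular, $S=Z_2S_R$ with $Z_2\to0$ and a finite limit of $S_R$ is impossible. The argument applies equally to the self-consistent kernels (6), and in that case $s_p$ may depend on $\Lambda$ in any way. We therefore change the wave functional.

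## III. The Scale-Ordered Wave Functional

### A. Definition

Let $T_i(\mathbf p,\mathbf q)=-T_i(\mathbf q,\mathbf p)^\dagger$ be a Dirac matrix. Define the anti-hermitian one-particle operator

$$
\mathcal T_k(\mathbf p,\mathbf q)=t^a\,T_i(\mathbf p,\mathbf q)\,A_i^a(\mathbf p-\mathbf q)\,\theta(k-|\mathbf p-\mathbf q|). \tag{8}
$$

We start from a translation-invariant, colour-singlet Slater determinant with propagator $S_{\rm in}$, such as a BCS state. We divide the gluon momenta below $\Lambda$ into shells and rotate the quark orbitals successively by $\exp(\mathcal T_{k+\Delta k}-\mathcal T_k)$, beginning with the softest shell.

Different shells are independent Gaussian variables. Expanding $A$ in real transverse vector harmonics gives $d\mathcal T_k=\sum_rL_r(k)\,dB_r(k)$, with independent standard Brownian motions $B_r$ and anti-hermitian operators $L_r$. The covariance defines

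$$
\mathcal J_kX=\sum_rL_rXL_r^\dagger,\qquad D_k=\mathcal J_k1,\qquad \mathcal L_kX=\mathcal J_kX-\tfrac12\{D_k,X\}. \tag{9}
$$

For all kernels used below $D_k$ is uniformly bounded. For infinitely thin shells we define the ordered product by the Itô equation

$$
dU_k=\bigl(d\mathcal T_k-\tfrac12D_k\,dk\bigr)U_k,\qquad U_0=1,\qquad \mathcal S_k[A]=U_kS_{\rm in}U_k^\dagger . \tag{10}
$$

Our trial state is Eq. (2) with $\mathcal S=\mathcal S_\Lambda$.

Applied to a vector $\varphi$, Eq. (10) has Lipschitz coefficients, because $\sum_r\|L_r\varphi\|^2=\langle\varphi|D_k|\varphi\rangle$. Such an equation in Hilbert space has a unique continuous solution [19, Ch. 7]. Itô's rule gives $d\langle U_k\varphi|U_k\varphi'\rangle=0$, so $U_k$ is an isometry.

### B. Exact Equation for the Quark Propagator

Expanding $S_{\rm in}$ in an orthonormal eigenbasis and applying Itô's rule to each term, we find between test functions

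$$
d\mathcal S_k=[d\mathcal T_k,\mathcal S_k]+\mathcal L_k\mathcal S_k\,dk . \tag{11}
$$

The first term has zero mean, since $\mathcal S_k$ depends only on softer gluons. The propagator thus obeys the Lindblad equation

$$
\partial_kS_k=\mathcal L_kS_k,\qquad S_{k=0}=S_{\rm in}. \tag{12}
$$

This equation is exact for every $N_c$ and involves no unknown vertex. On translation-invariant colour singlets,

$$
(\mathcal J_kX)(\mathbf p)=\frac{C_Fk^2}{4\pi^2\Omega(k)}\bigl\langle t_{ij}\,T_i(\mathbf p,\mathbf q)X(\mathbf q)T_j(\mathbf p,\mathbf q)^\dagger\bigr\rangle_{\hat k},\qquad\mathbf q=\mathbf p-\mathbf k, \tag{13}
$$

where the bracket is the average over the direction of $\mathbf k$.

The projector $U_kU_k^\dagger$ also obeys Eq. (11). As $\mathcal L_k1=0$, its mean is $1$, and so it equals $1$ almost surely. Hence $U_k$ is unitary and $\mathcal S_k$ describes a Slater determinant.

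Let $\Phi_{k,l}$ be the evolution from scale $l$ to scale $k$ generated by $\mathcal L$. In Appendix B we show that it preserves positivity and that, for hermitian $X(\mathbf p)$ and $1\le n\le\infty$,

$$
\|\Phi_{k,l}X\|_n\le\|X\|_n,\qquad\|X\|_n^n=\int_p{\rm tr}\,[X(\mathbf p)^2]^{n/2}. \tag{14}
$$

## IV. The Variational Kernels

### A. The Vector Kernel

For a bounded function $M_p\ge0$ let

$$
h_p=\boldsymbol\alpha\cdot\mathbf p+\beta M_p,\quad E_p=\sqrt{p^2+M_p^2},\quad P_p^\pm=\frac12\Bigl(1\pm\frac{h_p}{E_p}\Bigr),\quad\varepsilon_p=\frac{p^2+mM_p}{E_p}. \tag{15}
$$

Take $S_{\rm in}=h_p/2E_p$ at leading order. The correction $\delta S$ of order $T^2$ follows from Eq. (12). Its part anticommuting with $h_p$ is a rotation of the BCS state, which we cancel by the opposite rotation of $S_{\rm in}$. With $X_i=P_p^+T_iP_q^-$, the remaining blocks are

$$
P_p^+\delta S\,P_p^+=-C_F\int_q\frac{t_{ij}}{2\Omega}X_iX_j^\dagger,\qquad
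P_q^-\delta S\,P_q^-=C_F\int_p\frac{t_{ij}}{2\Omega}X_j^\dagger X_i . \tag{16}
$$

Three terms of the two-loop energy depend on $X_i$. Each carries the measure $C_F\int_p\int_qt_{ij}/2\Omega$.

- The free Dirac operator has diagonal blocks $\pm\varepsilon_p$. By Eq. (16) it contributes $(\varepsilon_p+\varepsilon_q)\,{\rm tr}X_iX_j^\dagger$.
- The gluon kinetic energy $\frac12\int\|\delta\chi/\delta A\|^2$ contributes $\Omega\,{\rm tr}X_iX_j^\dagger$.
- Since $P^+[T_i,S_{\rm in}]P^-=-X_i$, the quark-gluon coupling contributes $-2g\,{\rm Re}\,{\rm tr}X_i\alpha_j$.

Terms of order $V_{\rm C}T^2$ contain three loops. Writing $\mathcal E=\Omega+\varepsilon_p+\varepsilon_q$, $\mathsf p=(\mathbf p,M_p)$ and $\mathsf n_p=\mathsf p/E_p$, we obtain the energy per volume and colour

$$
e=-2\int_p\varepsilon_p-\frac{C_F}2\int_p\int_qV_{\rm C}\,(\mathsf n_p\cdot\mathsf n_q-1)
+C_F\int_p\int_q\frac{t_{ij}}{2\Omega}\bigl[\mathcal E\,{\rm tr}X_iX_j^\dagger-2g\,{\rm Re}\,{\rm tr}X_i\alpha_j\bigr]. \tag{17}
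$$

Completing the square gives the minimum over all Dirac structures,

$$
X_i=\frac{g}{\mathcal E}\,P_p^+\alpha_iP_q^- . \tag{18}
$$

For $m=0$ put $s_p=M_p/(E_p+p)$. The eigenspinors of $h_p$ are proportional to $(1\pm s_p\beta)$ times the massless ones, and

$$
(1+s_p\beta)\,\alpha_i\,(1-s_q\beta)=(1+s_ps_q)\,\alpha_i+(s_p+s_q)\,\beta\alpha_i .
$$

Equation (18) therefore contains precisely the two structures of Eq. (6), with the common denominator $\mathcal E$. On these structures Eq. (17) is the two-loop energy of Ref. [7], with the one-loop $B_p$ taken as the scalar variable. Holding that variable fixed removes the terms $\pm2b_pb_q$ from the denominators.

The blocks $P^\pm TP^\pm$ do not enter Eq. (17). They matter at higher orders, because a hard gluon finds the soft levels partly excited by softer gluons. If the occupation of the two levels at $\mathbf p$ is reversed, the same minimization applies with $P_p^+\leftrightarrow P_p^-$ and $\varepsilon_p\to-\varepsilon_p$. For hard gluons the denominator tends to $2k$ in both cases. A kernel that is optimal for either occupation must thus approach $-g\alpha_ih_q/(2kE_q)$. We choose

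$$
T_i(\mathbf p,\mathbf q)=g\,\frac{h_p\alpha_i-\alpha_ih_q}{(E_p+E_q)\,\mathcal E}, \tag{19}
$$

which has this limit and satisfies Eq. (18).

### B. The Massive Gap Equation

Let $\Pi$ project four-vectors onto the plane spanned by $(\hat{\mathbf k},0)$ and $(\mathbf 0,1)$, and put $Y=1+\mathsf n_p\cdot\Pi\mathsf n_q$. By Appendix A the last term of Eq. (17) equals $-g^2C_F\int_p\int_qY/\Omega\mathcal E$ at its minimum. Varying the unit vector $\mathsf n_p$, with $\varepsilon_p=(\mathbf p,m)\cdot\mathsf n_p$, yields

$$
M_p\,\Sigma_\alpha(p)=p\,\Sigma_\beta(p), \tag{20}
$$

where

$$
\begin{aligned}
\Sigma_\alpha&=p(1-z_p)+C_F\int_q\frac1{E_q}\Bigl[\frac{V_{\rm C}}2\,\hat{\mathbf p}\cdot\mathbf q+\frac{g^2(\hat{\mathbf p}\cdot\hat{\mathbf k})(\mathbf q\cdot\hat{\mathbf k})}{\Omega\mathcal E}\Bigr],\\
\Sigma_\beta&=m(1-z_p)+C_F\int_q\frac{M_q}{E_q}\Bigl[\frac{V_{\rm C}}2+\frac{g^2}{\Omega\mathcal E}\Bigr],\qquad z_p=g^2C_F\int_q\frac{Y}{\Omega\mathcal E^2}.
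\end{aligned} \tag{21}
$$

At large $k$ we have $\langle Y\rangle_{\hat k}\to1$, $\langle\hat{\mathbf p}\cdot\mathbf q/E_q\rangle_{\hat k}\simeq2p/3k$ and $\mathbf q\cdot\hat{\mathbf k}/E_q=-1+O(k^{-2})$. Furthermore $\mathcal E=2k-\mathbf p\cdot\hat{\mathbf k}+O(1/k)$, up to a bounded term independent of $\hat{\mathbf k}$. The divergent parts, in the order in which they occur in Eq. (21), are therefore

$$
\Sigma_\alpha^{\rm div}=\Bigl(-1+\frac43-\frac13\Bigr)\gamma p\ln\Lambda=0,\qquad
\Sigma_\beta^{\rm div}=-\gamma m\ln\Lambda+(2+2)\,\gamma\int^\Lambda\frac{dq}q\,M_q . \tag{22}
$$

For $m=0$ and a mass function falling like a power this is the cancellation found in Ref. [5]. For $m\ne0$, at one-loop accuracy $M_q$ tends to $m$ in the last integral. The divergence $3\gamma m\ln\Lambda$ is independent of $p$ and $M_p$. It is removed by

$$
m=Z_mm_R,\qquad Z_m=1-\frac{3g^2C_F}{(4\pi)^2}\ln\frac{\Lambda^2}{\mu^2}. \tag{23}
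$$

This is the gauge-independent constant of perturbation theory [20], obtained here in the presence of a dynamical mass.

## V. Renormalization to All Orders

### A. Admissible Kernels

From now on we make no expansion. Momenta are measured in units of a fixed mass, $|\cdot|$ is the matrix norm, and $c,C$ denote positive constants independent of $\Lambda$.

We allow the coupling to depend on the gluon momentum, writing $T_i=g(k)\tau_i$ and $\gamma(k)=C_Fg^2(k)/8\pi^2$. The massless form of Eq. (19) is

$$
\tau_i^0=\frac{\boldsymbol\alpha\cdot\mathbf p\,\alpha_i-\alpha_i\,\boldsymbol\alpha\cdot\mathbf q}{(p+q)(k+p+q)} . \tag{24}
$$

We assume that the kernels do not depend on $\Lambda$ and satisfy the following conditions:

1. $\gamma(k)$ is bounded and non-increasing, with limit $\gamma_\infty<1$.
2. $\Omega\ge c(1+k)$, and $|\Omega-k|\le C$ for $k\ge1$.
3. $|\tau_i|\le C/(1+p+q)$, and $|\tau_i-\tau_i^0|\le C/(p+q)^2$ for $k\ge1$.
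4. $|S_{\rm in}(\mathbf p)-\boldsymbol\alpha\cdot\hat{\mathbf p}/2|\le C/(1+p)$.

Conditions 2–4 hold for Gribov's formula, the kernel (19) and a BCS state, for every bounded $M_p\ge0$ and every $m\ge0$. Indeed, $E_p-p$ and $\varepsilon_p-p$ are then bounded. The blocks $P^\pm TP^\mp$ may also be taken from the leading-order kernels (6), provided $d_\pm\ge c(1+p+q)$, because $d_\pm-\mathcal E$ is bounded.

Define

$$
Z_2(\Lambda)=\exp\Bigl[-\int_\mu^\Lambda\frac{dk}k\,\gamma(k)\Bigr]. \tag{25}
$$

Our main result is the following. *For all test functions $f,f'$ there is a functional $\mathcal S_R(f,f')$ of the gauge field such that, for all $1\le u<\infty$ and $\epsilon>0$,*

$$
\Bigl(\mathbb E\,\bigl|Z_2^{-1}(\Lambda)\,\langle f|\mathcal S_\Lambda[A]|f'\rangle-\mathcal S_R(f,f')\bigr|^u\Bigr)^{1/u}\le C\,\Lambda^{\gamma_\infty-1+\epsilon},\qquad\Lambda\ge1. \tag{26}
$$

*Consequently $Z_2^{-N}G$ has a finite limit for every Green function (3).*

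The second statement follows from the first by Hölder's inequality. To prove the first we fix $\nu$ with $\gamma_\infty<\nu<1$ and put $n=3/\nu$. We shall use

$$
w_k(\mathbf p)=(1+k+p)^{-1},\qquad\|w_k\|_n\le C(1+k)^{\nu-1},\qquad\|w_k^2\|_n\le C(1+k)^{\nu-2}.
$$

### B. Decoupling of the Hard Modes

Let $\mathcal J^0_k$ and $\mathcal L_k^0$ be built from $\tau^0$, $\Omega=k$ and the coupling $\gamma_0(k)=\gamma(k)\theta(k-1)$. Since $p+q\ge\max(k,p)$, Eq. (13) and conditions 2 and 3 give

$$
|\mathcal J_kX(\mathbf p)|\le C\gamma(k)\,k\,w_k^2(\mathbf p)\,\langle|X(\mathbf p-\mathbf k)|\rangle_{\hat k}, \tag{27}
$$

$$
|(\mathcal J_k-\mathcal J_k^0)X(\mathbf p)|\le C\,w_k^2(\mathbf p)\,\|X\|_\infty . \tag{28}
$$

The second bound then holds for $\mathcal L_k-\mathcal L_k^0$ as well.

For $k\ge\max(1,2p)$ we have $\tau_i=\alpha_i\,\boldsymbol\alpha\cdot\hat{\mathbf k}/2k+O\bigl((1+p)/k^2\bigr)$. Using $t_{ii}=2$ we find

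$$
\Bigl|D_k(\mathbf p)-\frac{\gamma(k)}k\Bigr|\le C\gamma(k)\frac{1+p}{k^2},\qquad k\ge1. \tag{29}
$$

For $1\le k<2p$ this follows directly from Eq. (27). The term $\gamma/k$ produces $Z_2$. The term $\mathcal J_kS_k$ is of the same order by power counting, and it involves the full propagator at the cut-off scale. We must show that it is in fact suppressed by a power.

Consider first the massless flow $\partial_kS_k^0=\mathcal L_k^0S_k^0$, starting from $\boldsymbol\alpha\cdot\hat{\mathbf p}/2$. By Appendix A it has the form $S_k^0=F_k(p)\,\boldsymbol\alpha\cdot\hat{\mathbf p}$. Since $\tau^0$ is homogeneous, $S^0_{\lambda k}(\lambda\mathbf p)$ obeys the same flow with coupling $\gamma_0(\lambda k)$ and the same initial value. Variation of constants, Eq. (14) and the monotonicity of $\gamma$ yield

$$
|S^0_{\lambda k}(\lambda\mathbf p)-S_k^0(\mathbf p)|\le C\int_0^\infty\frac{dl}l\,|\gamma_0(\lambda l)-\gamma_0(l)|\le C|\ln\lambda| .
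$$

Together with $\|\partial_kS^0_k\|_\infty\le C/k$ this gives

$$
|F_k(\lambda p)-F_k(p)|\le C|\ln\lambda| . \tag{30}
$$

Hence $S_k^0(\mathbf p-\mathbf k)=-F_k(k)\,\boldsymbol\alpha\cdot\hat{\mathbf k}+O(p/k)$. In Eq. (13) the leading term is odd in $\hat{\mathbf k}$ and averages to zero, so that

$$
|\mathcal J_kS_k^0(\mathbf p)|\le C\gamma(k)\frac{1+p}{k^2},\qquad k\ge1 . \tag{31}
$$

For the remainder we integrate over an interval $I\subset[K,2K]$ with $K\ge1$. Given any family $X_k(\mathbf q)$, let $X^*=\sup_{k\in I}|X_k|$. Equation (27) and Hölder's inequality give

$$
\int_Idk\,|\mathcal J_kX_k(\mathbf p)|\le\frac{C\gamma(K)}{K^3}\int_{|\mathbf q-\mathbf p|\le2K}d^3q\,X^*(\mathbf q)\le C\gamma(K)K^{-\nu}\|X^*\|_n . \tag{32}
$$

If $k_0$ is the lower end of $I$, then $X^*\le|X_{k_0}|+\int_I|\partial_kX_k|\,dk$. Equation (27) also gives $\|\mathcal L_kX\|_n\le C\|X\|_n/k$. For $X_k=\Phi_{k,l}X$ with $l\le k_0$, Eq. (14) therefore implies $\|X^*\|_n\le C\|X\|_n$.

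The difference $X_k=S_k-S_k^0$ obeys $\partial_kX_k=\mathcal L_kX_k+(\mathcal L_k-\mathcal L_k^0)S_k^0$. By condition 4 and Eqs. (14) and (28),

$$
\|X_k\|_n\le C\|w_0\|_n+C\int_0^\infty dl\,(1+l)^{\nu-2}\le C .
$$

As before, $\|X^*\|_n\le C$. Combining Eqs. (31) and (32) we arrive at

$$
\int_K^{2K}dk\,|\mathcal J_kS_k(\mathbf p)|\le C\gamma(K)\Bigl[\frac{1+p}K+K^{-\nu}\Bigr]. \tag{33}
$$

The same bounds control the rotation of $S_{\rm in}$ made in Sec. IV A. For the kernel (19) $D_k(\mathbf p)$ is a number, so this rotation stems from $\int dk\,\mathcal J_k(h/2E)$ alone. The integral converges. By Eqs. (27) and (28) and $\langle1/q\rangle_{\hat k}=1/\max(k,p)$, it equals a bounded multiple of $\boldsymbol\alpha\cdot\hat{\mathbf p}$ up to $O(1/p)$. The rotation can thus be taken at $\Lambda=\infty$, and it preserves condition 4.

### C. The Quark Propagator

From Eqs. (12) and (25) we have

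$$
\partial_k(Z_2^{-1}S_k)=Z_2^{-1}\bigl[\mathcal J_kS_k-\tfrac12\{D_k-\gamma/k,S_k\}\bigr].
$$

For $K\le K'\le2K$, Eqs. (29) and (33) give

$$
\Bigl|\frac{S_{K'}(\mathbf p)}{Z_2(K')}-\frac{S_K(\mathbf p)}{Z_2(K)}\Bigr|\le\frac{C\gamma(K)}{Z_2(K)}\Bigl[\frac{1+p}K+K^{-\nu}\Bigr]. \tag{34}
$$

Since $Z_2^{-1}(K)\le CK^{\gamma_\infty+\epsilon}$, the right-hand side is summable over $K=2^j\Lambda$. The renormalized propagator $S_R=\lim Z_2^{-1}S_\Lambda$ therefore exists, and the convergence is uniform for bounded momenta.

To see that the limit is not trivial, sum Eq. (34) over $K=2^jp$. For large $p$ this gives $|Z_2(p)S_R(\mathbf p)-S_{k=p}(\mathbf p)|\le C\gamma(p)$. By Eq. (27), the flow up to $k=p$ changes $S(\mathbf p)$ by at most $Cp^{-2}\int_0^p\gamma(k)k\,dk$. Hence

$$
\limsup_{p\to\infty}\bigl|Z_2(p)S_R(\mathbf p)-\tfrac12\boldsymbol\alpha\cdot\hat{\mathbf p}\bigr|\le C\gamma_\infty . \tag{35}
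$$

Thus $S_R\neq0$ for a sufficiently small constant coupling and for every admissible coupling with $\gamma_\infty=0$. If $g^2(k)=8\pi^2/[\beta_0\ln(k/\Lambda_{\rm QCD})]$ for $k\ge\mu$, we obtain the leading-logarithmic behaviour

$$
S_R(\mathbf p)\simeq\Bigl[\frac{g^2(\mu)}{g^2(p)}\Bigr]^{C_F/\beta_0}\frac{\boldsymbol\alpha\cdot\hat{\mathbf p}}2,\qquad p\to\infty .
$$

For a constant coupling $Z_2=(\mu/\Lambda)^\gamma$, whose first-order term is the divergence found in Refs. [7,20]. In this case the propagator also converges order by order in $\gamma$, at fixed $\tau$ and $S_{\rm in}$. For complex $\gamma$, Eq. (27) replaces Eq. (14) by the bound $\|\Phi_{k,l}\|\le[(1+k)/(1+l)]^{C|\gamma|}$. The estimates leading to Eq. (34) then acquire at most a factor $K^{C|\gamma|}$. The convergence is uniform on a small disc around $\gamma=0$, so all Taylor coefficients converge.

### D. Higher Green Functions

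It remains to control the fluctuations of $\mathcal S_k[A]$. By polarization we may take $f'=f$, supported in $p\le R$. Constants may now depend on $f$.

Let $\mathcal C_R$ be the set of trace-class operators that are positive superpositions of operators $|\varphi\rangle\langle\varphi|$, with each $\varphi$ supported in some ball of radius $R$. In Appendix B we show that $\mathcal J_k$ and the adjoint evolution $\Phi^*_{k,l}$ preserve $\mathcal C_R$. We also show that

$$
\sum_r\bigl|{\rm Tr}\,O[L_r(l),\mathcal S_l]\bigr|^2\le\frac C{1+l}\,({\rm Tr}\,Ow_l)^2,\qquad O\in\mathcal C_R . \tag{36}
$$

We use the Burkholder–Davis–Gundy inequality in the following form [21, Ch. IV]. A continuous martingale starting from zero, whose quadratic variation is bounded by a constant $v$, has $L^u$ norm at most $C_u\sqrt v$.

Put $y_k=Z_2^{-1}(k)\langle f|\mathcal S_k|f\rangle$. For $1\le K\le K'\le2K$, Eq. (11) gives

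$$
y_{K'}-y_K=\int_K^{K'}\frac{\langle f|[d\mathcal T_k,\mathcal S_k]|f\rangle}{Z_2}
-\int_K^{K'}dk\,\frac{\langle f|\{D_k-\gamma/k,\mathcal S_k\}|f\rangle}{2Z_2}
+\int_K^{K'}dk\,\frac{\langle f|\mathcal J_k\mathcal S_k|f\rangle}{Z_2}. \tag{37}
$$

By Eq. (36) the first term has quadratic variation at most $CZ_2^{-2}(K)K^{-2}$. By Eq. (29) the second is bounded by $CZ_2^{-1}(K)K^{-1}$. By Eq. (33) the mean of the third is at most $CZ_2^{-1}(K)K^{-\nu}$.

For the fluctuation of the third term we write Eq. (11) as

$$
\mathcal S_k-S_k=\int_0^k\Phi_{k,l}\,[d\mathcal T_l,\mathcal S_l].
$$

We interchange the integrations and use ${\rm Tr}\,O\,\mathcal J_kX={\rm Tr}\,(\mathcal J_kO)X$. The fluctuation becomes

$$
\int_0^{K'}{\rm Tr}\,O_l[d\mathcal T_l,\mathcal S_l],\qquad
O_l=\int_{\max(K,l)}^{K'}\frac{dk}{Z_2(k)}\,\Phi_{k,l}^*\mathcal J_k\bigl(|f\rangle\langle f|\bigr). \tag{38}
$$

The operator $O_l$ belongs to $\mathcal C_R$ and does not depend on $A$. Equation (32), applied to $X_k=\Phi_{k,l}w_l$, gives

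$$
{\rm Tr}\,O_lw_l=\int_{\max(K,l)}^{K'}\frac{dk}{Z_2(k)}\langle f|\mathcal J_k\Phi_{k,l}w_l|f\rangle\le\frac{CK^{-\nu}}{Z_2(K)}(1+l)^{\nu-1}.
$$

By Eq. (36), the quadratic variation of the integral (38) is at most

$$
\frac{CK^{-2\nu}}{Z_2^2(K)}\int_0^\infty dl\,(1+l)^{2\nu-3},
$$

and the last integral converges because $\nu<1$.

All terms of Eq. (37) thus have $L^u$ norm at most $C_uZ_2^{-1}(K)K^{-\nu}$. Summing over $K=2^j\Lambda$ shows that $y_\Lambda$ converges in $L^u$. Choosing $\nu$ close to $1$ gives the rate in Eq. (26), which completes the proof.

## VI. Renormalized Mass Function and Chiral Condensate

We now specialize to the kernel (19), Gribov's formula and a BCS initial state with mass function $M_p^{\rm in}$. Equation (12) then closes on the two dressing functions. With $\mathsf f(\mathbf p)=(f_\alpha\hat{\mathbf p},f_\beta)$ and $\mathcal N=2(E_p^2+E_q^2+2\,\mathsf p\cdot\Pi\mathsf q)$, Appendix A gives

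$$
\partial_k\mathsf f(\mathbf p)=\frac{2\gamma k^2}{\Omega}\Bigl\langle\frac{\mathcal N\,[\Pi\mathsf f(\mathbf q)-\mathsf f(\mathbf p)]-4(\mathsf p+\Pi\mathsf q)\,[(\Pi\mathsf p+\mathsf q)\cdot\mathsf f(\mathbf q)]}{(E_p+E_q)^2\,\mathcal E^2}\Bigr\rangle_{\hat k}. \tag{39}
$$

In this section $M_p$ and $M_p^{\rm in}$ are assumed positive, bounded and continuously differentiable, with derivatives of order $1/(1+p)$. The fit to the Adler–Davis solution used in Ref. [8] is an example.

In Ref. [7] the one-loop $f_\alpha$ does not vanish at $p=0$, which forces the mass function to zero there. The authors regarded this as an artefact, and it is absent from Eq. (39). In Appendix C we show that

$$
|\mathcal J_kS_k(\mathbf p)-\mathcal J_kS_k(0)|\le\frac{C\gamma(k)\,p}{(1+k)^2},\qquad p\le1 . \tag{40}
$$

By rotational invariance $\mathcal J_kS_k(0)$ is proportional to $\beta$.

Put $\eta_k(p)=\exp[-\int_0^kD_l(p)\,dl]$. By Eq. (29) the ratio $\eta_\Lambda/Z_2(\Lambda)$ has a positive limit $\zeta(p)$. Integrating Eq. (12) we obtain

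$$
S_R(\mathbf p)=\zeta(p)\Bigl[S_{\rm in}(\mathbf p)+\int_0^\infty dk\,\frac{\mathcal J_kS_k(\mathbf p)}{\eta_k(p)}\Bigr]. \tag{41}
$$

Let $\bar\gamma=\sup_k\gamma(k)$. The $\boldsymbol\alpha\cdot\hat{\mathbf p}$ component of the integral is $O(\bar\gamma p)$ by Eq. (40). Its $\beta$ component is $O(\bar\gamma)$ by Eqs. (27) and (33). Hence the renormalized $f_\alpha$ is $O(p)$ for every admissible coupling. At weak coupling

$$
\mathcal M_p=M_p^{\rm in}+O(\bar\gamma)\qquad\text{uniformly for }0<p\le1,
$$

so the mass function stays finite and non-zero in the infrared. It is also exactly independent of $\mu$.

Finally consider the condensate $\langle\bar qq\rangle_\Lambda=-4N_c\int_pf_\beta(p)$. Assume that $M_p/(1+p)$ and $M^{\rm in}_p/(1+p)$ are integrable. In the $\beta$ component of Eq. (39), the term $\mathcal N[f_\beta(q)-f_\beta(p)]$ defines a bounded operator on integrable functions. It is antisymmetric in $\mathbf p$ and $\mathbf q$ and drops out on integration. We are left with

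$$
\langle\bar qq\rangle_\Lambda=\langle\bar qq\rangle_{\rm in}+8N_cC_F\int_p\int_q\theta(\Lambda-k)\,g^2(k)\,\frac{(M_p+M_q)\,(\Pi\mathsf p+\mathsf q)\cdot\mathsf f_k(\mathbf q)}{\Omega\,(E_p+E_q)^2\,\mathcal E^2}. \tag{42}
$$

Since $|\mathsf f_k|\le\frac12$, the integrand is bounded by $C(M_p+M_q)/[k(1+p+q)^3]$. Its integral is at most $C\int_pM_p/(1+p)$.

The bare condensate therefore converges without a factor $Z_2$, even when $S_\Lambda(\mathbf p)$ tends to zero at each momentum. The hard gluons move the scalar density to large quark momenta. The condensate must thus be treated as a composite operator, with the momentum integral taken before the cut-off is removed.

## VII. Conclusions

The bare-vertex equations of the linear quark-gluon ansatz are multiplicatively renormalizable only at one loop. We have replaced this ansatz by a unitary dressing ordered in the gluon momentum. The two-loop energy is retained, while the tower of CRDSEs for the quark propagator is replaced by one exact linear equation. All equal-time Green functions of quark and gluon fields have finite limits after a single rescaling of the quark field. The spurious infrared zero of the mass function is absent at weak coupling, and the massive gap equation has the universal one-loop mass renormalization.

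These results concern a trial state with a Gaussian gluon distribution. Its anomalous dimension is exactly the one-loop one, and a running coupling has to be supplied as input. The proof holds for any bounded mass function, but we have not proved that the gap equation (20) has a solution, nor renormalized that equation beyond one loop. We have also made no numerical evaluation of the condensate. Equations (20), (39) and (42) provide the basis for one.

## Appendix A: Dirac Algebra

For a four-vector $\mathsf v=(\mathbf v,v_4)$ let $\Gamma(\mathsf v)=\boldsymbol\alpha\cdot\mathbf v+\beta v_4$, so that $h_p=\Gamma(\mathsf p)$. The relation $\{\Gamma(\mathsf u),\Gamma(\mathsf v)\}=2\,\mathsf u\cdot\mathsf v$ gives

$$
t_{ij}\,\alpha_i\Gamma(\mathsf v)\alpha_j=-2\Gamma(\Pi\mathsf v),\qquad
t_{ij}\,\alpha_i[\Gamma(\mathsf u),\Gamma(\mathsf v)]\alpha_j=2[\Gamma(\Pi\mathsf u),\Gamma(\Pi\mathsf v)].
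$$

The second identity holds when $\mathbf u$ and $\mathbf v$ are parallel. With $Q_i=h_p\alpha_i-\alpha_ih_q$, the first one yields

$$
t_{ij}\,{\rm tr}(P_p^+\alpha_iP_q^-\alpha_j)=2Y,\qquad t_{ij}\,Q_iQ_j^\dagger=\mathcal N .
$$

For $\mathsf f=\mathsf f(\mathbf q)$ the expression $t_{ij}Q_i\Gamma(\mathsf f)Q_j^\dagger$ consists of the term with two factors $h_p$, the term with two factors $h_q$, and the mixed terms. These equal $\Gamma$ of, respectively,

$$
\begin{gathered}
2E_p^2\,\Pi\mathsf f-4(\mathsf p\cdot\Pi\mathsf f)\,\mathsf p,\qquad
2E_q^2\,\Pi\mathsf f-4(\mathsf q\cdot\mathsf f)\,\Pi\mathsf q,\\
4(\mathsf p\cdot\Pi\mathsf q)\,\Pi\mathsf f-4(\mathsf q\cdot\mathsf f)\,\mathsf p-4(\mathsf p\cdot\Pi\mathsf f)\,\Pi\mathsf q .
\end{gathered}
$$

Their sum is $\mathcal N\,\Pi\mathsf f-4(\mathsf p+\Pi\mathsf q)[(\Pi\mathsf p+\mathsf q)\cdot\mathsf f]$. After the angular average its spatial part is parallel to $\mathbf p$, which gives Eq. (39). For $M_p=0$ no $\beta$ component is generated.

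## Appendix B: Properties of the Flow

Let $\partial_ke_{k,l}=-\frac12D_ke_{k,l}$ with $e_{l,l}=1$. Expand $\Phi_{k,l}$ in powers of $\mathcal J$ around the map $X\mapsto e_{k,l}Xe_{k,l}^\dagger$. The series converges in norm and each term preserves positivity. Moreover $\Phi_{k,l}1=1$. The relation $T_i(\mathbf q,\mathbf p)=-T_i(\mathbf p,\mathbf q)^\dagger$ gives $\int_p{\rm tr}\,\mathcal L_kX=0$ for integrable $X$.

Positivity and $\Phi1=1$ prove Eq. (14) for $n=\infty$. They also show that $X\mapsto v^\dagger(\Phi X)(\mathbf p)v$ is a normalized positive functional for every unit spinor $v$. Jensen's inequality, summed over the eigenvectors $v$ of $(\Phi X)(\mathbf p)$, gives

$$
{\rm tr}\,[(\Phi X)(\mathbf p)^2]^{n/2}\le{\rm tr}\,\bigl(\Phi[(X^2)^{n/2}]\bigr)(\mathbf p).
$$

Integration over $\mathbf p$ proves Eq. (14) for finite $n$.

The adjoint $\Phi^*$ has the same expansion in reverse order. The factors $e_{k,l}$ do not change the momentum support of a wave packet. The operator $\mathcal J_k(|\varphi\rangle\langle\varphi|)$ is a positive superposition, over $\mathbf k$, $a$ and real polarization vectors $\boldsymbol\epsilon$, of the packets

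$$
t^a\epsilon_iT_i(\mathbf p,\mathbf p-\mathbf k)\,\varphi(\mathbf p-\mathbf k).
$$

Their supports lie in translates of the support of $\varphi$. Thus $\mathcal J_k$ and $\Phi^*$ preserve $\mathcal C_R$.

To prove Eq. (36), let $\varphi$ be supported in a ball $\mathcal B$ of radius $R$. Put $\xi=\mathcal S_l\varphi$, so that $\|\xi\|\le\|\varphi\|/2$ and $\langle\varphi|[L_r,\mathcal S_l]|\varphi\rangle=-2\,{\rm Re}\langle\xi|L_r\varphi\rangle$. With $d\sigma$ the surface measure on the sphere $|\mathbf k|=l$,

$$
\begin{aligned}
\sum_r|\langle\xi|L_r\varphi\rangle|^2&\le\frac C{\Omega(l)}\int d\sigma\Bigl(\int_{\mathcal B}d^3q\,|\xi(\mathbf q+\mathbf k)|\,w_l(\mathbf q)\,|\varphi(\mathbf q)|\Bigr)^2\\
&\le\frac C{\Omega(l)}\|w_l\varphi\|^2\int d\sigma\int_{\mathcal B}d^3q\,|\xi(\mathbf q+\mathbf k)|^2
\le\frac{CR^2}{1+l}\|w_l\varphi\|^2\|\varphi\|^2 .
\end{aligned}
$$

The last step uses that a sphere meets a ball of radius $R$ in an area of at most $4\pi R^2$. On $\mathcal B$ the function $w_l$ varies by at most a factor $1+2R$, so $\|w_l\varphi\|\,\|\varphi\|\le(1+2R)\langle\varphi|w_l|\varphi\rangle$. This proves Eq. (36) for $O=|\varphi\rangle\langle\varphi|$. The triangle inequality for square-summable sequences in $r$ extends it to $\mathcal C_R$.

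## Appendix C: The Infrared Estimate

Under the assumptions of Sec. VI, $E_p\ge c(1+p)$ and $\mathcal E\ge c(1+p+q)$. We repeat the scaling argument of Sec. V B for the massive flow. For $1\le\lambda\le2$ the function $S_{\lambda k}(\lambda\mathbf p)$ obeys Eq. (12) with the replacements

$$
\gamma(k)\to\gamma(\lambda k),\qquad M_p\to M_{\lambda p}/\lambda,\qquad m\to m/\lambda,\qquad M_G\to M_G/\lambda .
$$

The masses and the initial value change by $O(\ln\lambda)$. The relative change of $\Omega$ is $O\bigl(\ln\lambda/(1+k)\bigr)$, and $\tau_i$ changes by $O\bigl(\ln\lambda/(1+k)^2\bigr)$. The generator therefore changes in norm by at most

$$
C\,\frac{|\gamma(\lambda k)-\gamma(k)|}k+C\,\frac{\ln\lambda}{(1+k)^2},
$$

whose integral over $k$ is $O(\ln\lambda)$. As in Eq. (30) we obtain $|S_k(\lambda\mathbf p)-S_k(\mathbf p)|\le C\ln\lambda$.

Together with the form (4), this gives $|S_k(\mathbf p-\mathbf k)-S_k(-\mathbf k)|\le Cp/k$ for $p\le k/2$. For $p>k/2$ the same bound follows from $|S_k|\le\frac12$. Finally, $h_p$, $E_p$ and $\varepsilon_p$ are Lipschitz functions of $\mathbf p$, so

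$$
|\tau_i(\mathbf p,\mathbf p-\mathbf k)-\tau_i(0,-\mathbf k)|\le\frac{Cp}{(1+k)^2}.
$$

Inserting both bounds into Eq. (13) yields Eq. (40).

## References

[1] C. Feuchter and H. Reinhardt, Phys. Rev. D **70**, 105021 (2004); D. Epple, H. Reinhardt and W. Schleifenbaum, Phys. Rev. D **75**, 045011 (2007).

[2] J. R. Finger and J. E. Mandula, Nucl. Phys. B **199**, 168 (1982); S. L. Adler and A. C. Davis, Nucl. Phys. B **244**, 469 (1984).

[3] M. Pak and H. Reinhardt, Phys. Lett. B **707**, 566 (2012); Phys. Rev. D **88**, 125021 (2013).

[4] P. Vastag, H. Reinhardt and D. Campagnari, Phys. Rev. D **93**, 065003 (2016).

[5] D. R. Campagnari, E. Ebadati, H. Reinhardt and P. Vastag, Phys. Rev. D **94**, 074027 (2016).

[6] D. R. Campagnari and H. Reinhardt, Phys. Rev. D **92**, 065021 (2015).

[7] D. Campagnari and H. Reinhardt, Phys. Rev. D **97**, 054027 (2018), arXiv:1801.02045.

[8] D. Campagnari and H. Reinhardt, *The equal-time quark propagator in Coulomb gauge*, arXiv:1911.04158.

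[9] T. Shi, E. Demler and J. I. Cirac, arXiv:1707.05902.

[10] J. Bender, P. Emonts and J. I. Cirac, arXiv:2304.05916.

[11] J. Haegeman, T. J. Osborne, H. Verschelde and F. Verstraete, Phys. Rev. Lett. **110**, 100402 (2013); J. J. Fernandez-Melgarejo and J. Molina-Vilaplana, arXiv:2003.08438.

[12] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).

[13] F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **104**, 190405 (2010); for relativistic theories see A. Tilloy, arXiv:2604.10284.

[14] S. Goldman, N. Lashkari and R. G. Leigh, arXiv:2410.16582.

[15] N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).

[16] J.-P. Blaizot, E. Iancu and H. Weigert, Nucl. Phys. A **713**, 441 (2003).

[17] N. H. Christ and T. D. Lee, Phys. Rev. D **22**, 939 (1980).

[18] V. N. Gribov, Nucl. Phys. B **139**, 1 (1978).

[19] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed. (Cambridge University Press, 2014).

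[20] C. Popovici, P. Watson and H. Reinhardt, arXiv:0810.4887; D. R. Campagnari and H. Reinhardt, Int. J. Mod. Phys. A **30**, 1550100 (2015).

[21] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999).
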